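\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}

\title{Noncommutative Power Series Have Global Dimension Two\\[4pt]
\large A Bound That Needs No Cardinal Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ring $k\ser{X}$ of formal power series in noncommuting variables over a
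field has the property that its finitely generated one-sided ideals are free.
With two or more variables this fails for arbitrary one-sided ideals, so the
global dimension is at least $2$. The general upper bound of Jensen and Osofsky
depends on the cardinality of the ring. It is never better than $3$, and it is
not finite if the continuum is large.

We prove in ZFC that the global dimension is exactly $2$. The main step shows
that every filter of finitely generated submodules of a finitely generated free
module has a countable base. It follows that every flat module has projective
dimension at most $1$. The proof applies equally to the rings of algebraic and
of convergent series, and it determines the global dimension of the complete
path algebra of every finite quiver.
\end{abstract}

\section{Introduction}

Formal power series in noncommuting variables are the natural setting for
solving recursive equations. They describe weighted automata and grammars, and
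they also arise as completions of group algebras and of path algebras. For
example, the equation
\begin{equation}\label{eq:z}
  z = y^2 + xzx
\end{equation}
has no solution in the free algebra $k\langle x,y\rangle$, but it has the unique
solution $z=\sum_{i\ge 0}x^iy^2x^i$ in the completion $k\ser{x,y}$.

Passing to the completion changes the module theory. Every one-sided ideal of
the free algebra $k\langle X\rangle$ is free, so this ring has global dimension
at most $1$. In $k\ser{X}$, the finitely generated one-sided ideals are still
free, but for $|X|\ge 2$ others need not be projective~\cite{Cohn06}. The series
$z$ already shows this: the right ideal
\begin{equation}\label{eq:ideal}
  \sum_{n\ge 0} x^ny\,A+\sum_{n\ge 0} x^nz\,A
\end{equation}
of $A=k\ser{x,y}$ is not projective. This raises the question of how large the
global dimension of $k\ser{X}$ is.

The general method for such questions writes an ideal as the union of a
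transfinite chain of ideals with fewer generators, and it loses one dimension
for each infinite cardinal passed~\cite{Jensen66,Osofsky68}. If
$|k|^{\aleph_0}=\aleph_n$ and $X$ is finite with at least two elements, then it
places the global dimension of $k\ser{X}$ between $2$ and $n+2$. Even under the
continuum hypothesis this leaves two possible values, and if
$2^{\aleph_0}>\aleph_\omega$, then it gives no finite bound. For some complete
rings the dependence on set theory is real: a product of countably infinitely
many fields has global dimension $n+1$ when
$2^{\aleph_0}=\aleph_n$~\cite{Osofsky70}.

We show that for power series there is no such dependence.

\subsection{Overview of the Contribution}

Our main result (Theorem~\ref{thm:main}) is that $k\ser{X}$ has global dimension
exactly $2$, for every field $k$ and every set $X$ with at least two elements.
The argument rests on the following asymmetry.

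\begin{center}
\parbox{11cm}{\itshape An upward directed family of finitely generated ideals of
power series may need uncountably many members to generate it, but a downward
directed one never does.}
\end{center}

We use only two properties of power series: a series with constant term $1$ is
invertible, and a series is determined by its constant term and its
\emph{derivatives}, which delete a last letter. We therefore work with any ring
that has derivatives in a suitable sense. Examples are the ring of algebraic
series, which collects the solutions of all finite systems like~\eqref{eq:z},
and the complete path algebra of a quiver.

The proof has three steps. First, for every finitely generated submodule $N$ of
a free module, the elements of sufficiently high order form a torsionless module
modulo $N$. Second, we deduce that intersecting with $N$ lowers the rank of
every finitely generated submodule that lies in $N$ up to high order but not
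exactly. Since the rank can drop only finitely often, every filter of finitely
generated submodules has a countable base. Third, these bases allow us to filter
every flat module by countably generated flat modules.

\paragraph{Structure of this paper.}
Section~\ref{sec:prelim} lists the standard results that we use and introduces
rings of series. Section~\ref{sec:main} proves the upper bound and then
determines the exact values. Section~\ref{sec:compare} compares the result with
the cardinality bound, and Section~\ref{sec:conclusions} concludes.

\subsection{Related Work}

The theory of finitely generated ideals of $k\ser{X}$ is due to Cohn, who
derives it from the inverse weak algorithm~\cite[Sec.~2.9]{Cohn06}. He shows
that $k\ser{X}$ and its subrings of rational and of algebraic series are
semifirs. Klep, Vinnikov and Vol\v{c}i\v{c}~\cite{KVV20} prove the same for
convergent series, and Ara and Brustenga~\cite{AraBrustenga07} study power
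series over quivers. It is also known that $k\ser{X}$ is not a
fir~\cite[Sec.~3.4]{Cohn06}. We include a proof of the lower bound for
completeness and claim no novelty for it. What is new is the upper bound. We are
not aware of any earlier finite upper bound that is provable in ZFC.

Lemma~\ref{lem:tail} is a power series version of Lewin's theorem that a
finitely presented module over a free algebra has a free submodule of finite
codimension~\cite{Lewin69}; see~\cite{AraBrustenga10} for path algebras. Its
proof uses derivatives in the way Cohn uses transductions.

Over a commutative noetherian ring, the projective dimension of flat modules is
bounded by the Krull dimension, independently of
cardinality~\cite{RaynaudGruson71}. Our rings are far from noetherian. The
filter that we attach to a tuple in a flat module is familiar from the theory of
Mittag-Leffler modules~\cite{RaynaudGruson71,Goodearl72}, where one asks for it
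to have a least member. The argument for Theorem~\ref{thm:quiver}(3) is a
variant of Chase's argument on direct products~\cite{Chase60}.

Finally, Brumer~\cite{Brumer66} studies global dimension in the category of
pseudocompact modules. There $k\ser{X}$ has dimension $1$. The present paper is
about all modules, without a topology.

\section{Algebraic Preliminaries}\label{sec:prelim}

We refer to Lam~\cite{Lam99,Lam01} for background on rings and modules.

\begin{notation}
Throughout, $k$ is a field and rings have a unit. We write $J$ for the Jacobson
radical of a ring $A$, and $\pd M$ for the projective dimension of a module $M$.
For a set $Y$ and a subset $I\subseteq A$, the set of all $Y$-indexed families
in $I$ is denoted by $I^Y$. A module is \emph{torsionless} if it embeds in $A^Y$
for some $Y$.
\end{notation}

\subsection{Flatness and Dimension}

A ring $A$ is \emph{semiperfect} if $A/J$ is semisimple and idempotents lift
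modulo $J$. It is \emph{semiprimary} if $A/J$ is semisimple and $J$ is
nilpotent. Every local ring is semiperfect.

\begin{remark}\label{rem:facts}
We use the following standard results.
\begin{enumerate}
\item If every finitely generated left ideal is projective, then every submodule
of a flat right module is flat~\cite[\S4]{Lam99}.
\item Let $K$ be a submodule of a flat right module $M$. Then $M/K$ is flat iff
$K\cap M\mathfrak a=K\mathfrak a$ for every finitely generated left ideal
$\mathfrak a$~\cite[\S4]{Lam99}.
\item If $M$ is the union of a continuous well-ordered chain $(M_\alpha)$ with
$M_0=0$ and $\pd(M_{\alpha+1}/M_\alpha)\le n$ for all $\alpha$, then
$\pd M\le n$~\cite{Auslander55}.
\item In a semiperfect ring, every left ideal not contained in $J$ contains a
nonzero idempotent. Over such a ring, every finitely generated flat module is
projective~\cite[\S24]{Lam01},~\cite[\S4]{Lam99}.
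\item Every module over a semiprimary ring satisfies the descending chain
condition on finitely generated submodules~\cite{Bass60,Bjork69}.
\item A projective right module $P$ has a \emph{dual basis}: there are elements
$p_\lambda\in P$ and linear maps $\varphi_\lambda\colon P\to A$ such that, for
each $p\in P$, almost all $\varphi_\lambda(p)$ vanish and
$p=\sum_\lambda p_\lambda\varphi_\lambda(p)$~\cite[\S2]{Lam99}.
\end{enumerate}
\end{remark}

\begin{notation}\label{not:rank}
For a finitely generated left module $N$ over a semiperfect ring, the
\emph{rank} $\rk N\in\N$ is the length of $N/JN$. The rank is additive on direct
sums. By Nakayama's lemma, it vanishes only for $N=0$.
\end{notation}

\subsection{Series and Derivatives}

Let $Q$ be a quiver with finitely many vertices and an arbitrary set $X$ of
arrows. Paths are composed from left to right. The \emph{complete path algebra}
$k\ser{Q}$ consists of all formal sums $f=\sum_w f(w)\,w$, where $w$ ranges over
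the paths and $f(w)\in k$. The finite sums form the path algebra $kQ$. If $Q$
has just one vertex, then these rings are $k\ser{X}$ and $k\langle X\rangle$.

The \emph{order} of $f$ is the least length of a path $w$ with $f(w)\ne0$; the
order of $0$ is $\infty$. The \emph{derivatives} of $f$ by an arrow $x$ are
\[
  fx^{-1}=\sum_w f(wx)\,w
  \qquad\text{and}\qquad
  x^{-1}f=\sum_w f(xw)\,w,
\]
where $w$ ranges over the paths for which $wx$, respectively $xw$, is defined.

\begin{definition}
A subring $A$ with $kQ\subseteq A\subseteq k\ser{Q}$ is \emph{stable} if
\begin{enumerate}
\item it is closed under both kinds of derivatives, and
\item it contains $(1-f)^{-1}$ for every $f\in A$ of positive order.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:stable}
\begin{enumerate}
\item The ring $k\ser{Q}$ is stable. If $X$ is infinite, then another stable
ring consists of the series that involve only finitely many paths of each
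length.
\item Let $X$ be finite and let $k$ carry an absolute value. The
\emph{convergent} series, that is, those with $|f(w)|\le Cr^{|w|}$ for some
constants $C$ and $r$, form a stable subring of $k\ser{X}$.
\item A finite system $z_i=P_i$, with $P_i\in k\langle X,z_1,\dots,z_n\rangle$,
is \emph{proper} if no $P_i$ contains the monomial $1$ or a monomial $z_j$. Such
a system has a unique solution in series of positive order. A series is
\emph{algebraic} if it is the sum of a constant and a component of such a
solution. The algebraic series form a subring of $k\ser{X}$ satisfying
condition~(2)~\cite[Ch.~IV]{SalomaaSoittola78}.

This ring also satisfies condition~(1). Indeed, sorting the monomials of $P_i$
by their last letter gives
\[
  z_ix^{-1}=p_i+\sum_j q_{ij}\,(z_jx^{-1}),
\]
where the $p_i$ and $q_{ij}$ are algebraic and the $q_{ij}$ have positive order.
The matrix $1-(q_{ij})$ is invertible over the local ring of algebraic series.
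Hence the $z_ix^{-1}$ are algebraic. The argument for $x^{-1}z_i$ is symmetric.
\end{enumerate}
\end{example}

\section{Global Dimension Theorem}\label{sec:main}

We first prove that every stable ring has global dimension at most $2$
(Theorem~\ref{thm:upper}). The following definition isolates what the proof
needs.

\begin{definition}\label{def:der}
A \emph{ring with derivatives} is a semiperfect ring $A$ together with a set $X$
and a map of left modules $\partial\colon J\to A^X$ such that the left ideals
\[
  I_0=A,\qquad I_{c+1}=\{f\in J\mid \partial f\in I_c^X\}\qquad(c\in\N)
\]
are two-sided and have intersection $0$.
\end{definition}

\begin{example}\label{ex:der}
Let $A$ be a stable ring. Its series of positive order form an ideal that lies
in the radical. The quotient by this ideal is a finite product of copies of $k$,
whose idempotents lift to sums of trivial paths. Hence this ideal is $J$, and
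$A$ is semiperfect.

Put $\partial f=(fx^{-1})_{x\in X}$. For $a\in A$ and $f\in J$ we have
$(af)x^{-1}=a(fx^{-1})$, so $\partial$ is linear. By induction, $I_c$ is the set
of series in $A$ of order at least $c$. Thus $A$ is a ring with derivatives. So
is its opposite ring, which is a stable ring for the opposite quiver.
\end{example}

\begin{assumption}
Until the end of Section~\ref{sec:flat}, we fix a ring with derivatives $A$.
\end{assumption}

\begin{remark}\label{rem:basic}
The ideals $I_c$ form a descending chain with $I_1=J$. The map $\partial$ is
injective, since its kernel lies in every $I_c$. Moreover, the $c$-th power of
$J$ lies in $I_c$. This follows by induction, because
$\partial(af)=a\,\partial f\in I_c^X$ for $a\in I_c$ and $f\in J$. Consequently,
$A/I_c$ is semiprimary for every $c\ge1$.
\end{remark}

\subsection{Finitely Generated Submodules}

\begin{lemma}\label{lem:tail}
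Let $Y$ be a set, and let $N$ be a finitely generated submodule of the left
module $A^Y$. Then
\begin{enumerate}
\item $N$ is projective, and
\item there is a $c\ge1$ such that $(I_c^Y+N)/N$ is torsionless.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\rk N$, for all sets $Y$ at once. For $N=0$ there is
nothing to prove. Otherwise, there is a largest $j$ with $N\subseteq I_j^Y$.
Applying $\partial$ coordinatewise $j$ times gives an injective linear map
\[
  D\colon I_j^Y\to A^Z,\qquad\text{where } Z=X^j\times Y.
\]
By the definition of the ideals $I_c$, we have $f\in I_{j+c}^Y$ iff
$Df\in I_c^Z$. In particular, $D(N)$ is not contained in $J^Z$. Choose
$u\in D(N)$ and $s\in Z$ with $u_s\notin J$.

By Remark~\ref{rem:facts}(4), there is an $a\in A$ such that $e=au_s$ is a
nonzero idempotent. The element $v=eau$ lies in $D(N)$ and satisfies $v_s=e$ and
$ev=v$. Hence the $s$-th coordinate defines an isomorphism $Av\cong Ae$.
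Consider the linear map
\[
  \pi\colon A^Z\to A^Z,\qquad \pi(f)=f-f_s\,v .
\]
It is idempotent and has kernel $Av$. It maps each $I_c^Z$ into itself, because
$I_c$ is a right ideal. Since $Av\subseteq D(N)$, we obtain
\[
  N\cong D(N)=Av\oplus N',\qquad\text{where } N'=\pi D(N).
\]
Thus $\rk N'<\rk N$. By induction, $N'$ is projective, and hence so is $N$.

Again by induction, $(I_c^Z+N')/N'$ is torsionless for some $c\ge1$. The
preimage of $N'$ under $\pi D$ is exactly $N$: if $\pi Df\in N'$, then
$Df\in Av+N'=D(N)$, and $D$ is injective. Moreover, $\pi D$ maps $I_{j+c}^Y$
into $I_c^Z$. Therefore $\pi D$ induces an embedding
\[
  (I_{j+c}^Y+N)/N\hookrightarrow (I_c^Z+N')/N' ,
\]
which proves~(2).
\end{proof}

\begin{corollary}\label{cor:coherent}
\begin{enumerate}
\item Every submodule of a flat right $A$-module is flat.
\item Let $g\colon N\to A^Y$ and $g'\colon N'\to A^Y$ be linear maps, where $N$
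and $N'$ are finitely generated left modules. Then their pullback is finitely
generated. In particular, finitely generated submodules of $A^Y$ are closed
under binary intersections.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:tail}(1) and
Remark~\ref{rem:facts}(1). For the second, the pullback is the kernel of
$(g,-g')\colon N\oplus N'\to A^Y$. The image of this map is projective, so the
kernel is a direct summand of $N\oplus N'$.
\end{proof}

\subsection{Countable Bases of Filters}

\begin{definition}
A \emph{filter} on $A^Y$ is a nonempty set $\F$ of finitely generated left
submodules of $A^Y$ that is closed under binary intersections. A subset
$\mathcal B\subseteq\F$ is a \emph{base} of $\F$ if every member of $\F$
contains a member of $\mathcal B$.
\end{definition}

The next result is the central step of the proof.

\begin{proposition}\label{prop:filter}
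Every filter on $A^Y$ has a countable base.
\end{proposition}

\begin{proof}
Let $\F$ be a filter. For $c\ge1$, put
\[
  \F_c=\{N\in\F\mid (I_c^Y+N)/N\text{ is torsionless}\}.
\]
By Lemma~\ref{lem:tail}(2), $\F$ is the union of the sets $\F_c$. It therefore
suffices to find, for each $c$, one member of $\F$ that is contained in all
members of $\F_c$. We fix $c$ and make two successive minimal choices.

The images of the members of $\F$ in $A^Y/I_c^Y$ are finitely generated modules
over the semiprimary ring $A/I_c$. By Remark~\ref{rem:facts}(5), some $L_0\in\F$
has a minimal image. For every $N\in\F$, the member $L_0\cap N$ then has the
same image as $L_0$. Hence
\begin{equation}\label{eq:close}
  L_0\subseteq I_c^Y+N\qquad\text{for all } N\in\F .
\end{equation}
Among the members of $\F$ contained in $L_0$, choose one of least rank, and call
it $L$.

Now let $N\in\F_c$. By~\eqref{eq:close}, the finitely generated module
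\[
  L/(L\cap N)\cong (L+N)/N
\]
is a submodule of the torsionless module $(I_c^Y+N)/N$. So it is projective, by
Lemma~\ref{lem:tail}(1). It follows that
\[
  L\cong (L\cap N)\oplus L/(L\cap N).
\]
Since $L\cap N$ is a member of $\F$ contained in $L_0$, its rank is at least
$\rk L$. Thus $L/(L\cap N)$ has rank $0$, which means that $L\subseteq N$.
\end{proof}

\begin{remark}
We apply Proposition~\ref{prop:filter} only to finite sets $Y$. If $A$ is a
stable ring for a finite quiver, then $A^Y/I_c^Y$ is finite-dimensional, and the
appeal to Remark~\ref{rem:facts}(5) is unnecessary.
\end{remark}

\subsection{Filtrations of Flat Modules}\label{sec:flat}

\begin{notation}
Let $M$ be a flat right module and let $Y$ be a finite set. For a left submodule
$N\subseteq A^Y$, we identify $M\otimes_A N$ with its image $MN$ in
$M\otimes_A A^Y=M^Y$. Thus $MN$ consists of the finite sums of tuples
$mv=(mv_y)_{y\in Y}$ with $m\in M$ and $v\in N$. For a tuple $s\in M^Y$, we put
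\[
  \F(s)=\{N\subseteq A^Y\mid N\text{ is a finitely generated submodule and }
  s\in MN\}.
\]
\end{notation}

The set $\F(s)$ is a filter. Indeed, it contains $A^Y$. It is closed under
binary intersections by Corollary~\ref{cor:coherent}(2), since the exact functor
$M\otimes_A-$ preserves pullbacks.

\begin{lemma}\label{lem:pure}
Every element $m$ of a flat right module $M$ lies in a countably generated
submodule $K$ such that $M/K$ is flat. Moreover, $\pd K\le1$.
\end{lemma}

\begin{proof}
For every finite tuple $s$ in $M$, choose a countable base $\mathcal B(s)$ of
$\F(s)$, using Proposition~\ref{prop:filter}. For every $N\in\mathcal B(s)$,
choose an expression $s=\sum_i m_iv_i$ with $m_i\in M$ and $v_i\in N$. Let
$W(s)\subseteq M$ be the countable set of all the elements $m_i$ chosen for $s$.

Let $S$ be the smallest subset of $M$ that contains $m$ and contains $W(s)$ for
every finite tuple $s$ in $S$. Then $S$ is countable. Let $K$ be the submodule
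that it generates. By construction,
\begin{equation}\label{eq:witness}
  s\in KN\qquad\text{for every finite tuple $s$ in $S$ and every }N\in\F(s).
\end{equation}

We check the criterion of Remark~\ref{rem:facts}(2). Let $\mathfrak a$ be a
finitely generated left ideal, and let $p\in K\cap M\mathfrak a$. Write
$p=\sum_{y\in Y}s_ya_y$ with $Y$ finite, $s\in S^Y$ and $a_y\in A$. Consider the
map of left modules
\[
  g\colon A^Y\to A,\qquad g(v)=\sum_{y\in Y}v_ya_y .
\]
The submodule $N=g^{-1}(\mathfrak a)$ is finitely generated by
Corollary~\ref{cor:coherent}(2). As $M\otimes_A-$ preserves pullbacks, $MN$ is
the preimage of $M\mathfrak a$ under $M\otimes g$. This map sends $s$ to $p$, so
$N\in\F(s)$. Now~\eqref{eq:witness} gives $s\in KN$, and applying $M\otimes g$
yields $p\in K\mathfrak a$. Hence $M/K$ is flat.

Finally, $K$ is the union of a chain $K_0\subseteq K_1\subseteq\cdots$ of
finitely generated submodules. These are flat by
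Corollary~\ref{cor:coherent}(1), and hence projective by
Remark~\ref{rem:facts}(4). The telescope sequence
\[
  0\to\bigoplus_{i\in\N} K_i\to\bigoplus_{i\in\N} K_i\to K\to0
\]
shows that $\pd K\le1$.
\end{proof}

\begin{theorem}\label{thm:upper}
Over a ring with derivatives, every flat right module has projective dimension
at most $1$, and every right module has projective dimension at most $2$. Over a
stable ring, the same holds for left modules.
\end{theorem}

\begin{proof}
Let $M$ be a flat right module. We construct a continuous well-ordered chain of
submodules $M_\alpha$ with flat quotients $M/M_\alpha$, starting from $M_0=0$.
If $M_\alpha\ne M$, apply Lemma~\ref{lem:pure} to a nonzero element of
$M/M_\alpha$. This gives a strictly larger submodule $M_{\alpha+1}$ such that
$M/M_{\alpha+1}$ is flat and $\pd(M_{\alpha+1}/M_\alpha)\le1$. At a limit
ordinal, take the union; the quotient is then a directed colimit of flat
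modules, and hence flat. The chain eventually reaches $M$, so $\pd M\le1$ by
Remark~\ref{rem:facts}(3).

An arbitrary right module is the quotient of a free module by a submodule. That
submodule is flat by Corollary~\ref{cor:coherent}(1), so the quotient has
projective dimension at most $2$. The last claim follows by passing to the
opposite ring (Example~\ref{ex:der}).
\end{proof}

\subsection{Exact Values}

The matching lower bound needs only the solution of equation~\eqref{eq:z}.

\begin{proposition}\label{prop:lower}
Let $x,y\in X$ be distinct, and let $A$ be a subring of $k\ser{X}$ containing
$x$, $y$ and $z=\sum_{i\ge0}x^iy^2x^i$. Then the right ideal~\eqref{eq:ideal} is
not projective.
\end{proposition}

\begin{proof}
Let $P$ be this ideal, and put $y_n=x^ny$ and $z_n=x^nz$. From~\eqref{eq:z} we
obtain
\[
  z_n=y_n\,y+z_{n+1}\,x .
\]
Let $\varphi\colon P\to A$ be linear. If $\varphi(z_n)=0$, then
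$\varphi(y_n)y+\varphi(z_{n+1})x=0$. Comparing last letters gives
$\varphi(y_n)=\varphi(z_{n+1})=0$. By induction, $\varphi(z)=0$ implies that
$\varphi(y_n)=0$ for all $n$.

Suppose that $P$ has a dual basis $(p_\lambda,\varphi_\lambda)$. Only finitely
many $\varphi_\lambda$ are nonzero on $z$. So all the $y_n$ lie in the submodule
generated by finitely many $p_\lambda$, and hence in
$\sum_{n<r}(y_nA+z_nA)$ for some $r$. But every word occurring in an element of
this sum either begins with $x^ny$ for some $n<r$, or contains $y$ at least
twice. The word $y_r=x^ry$ does neither, which is a contradiction.
\end{proof}

We can now state our main theorem.

\begin{theorem}\label{thm:main}
Let $k$ be a field, and let $X$ be a set with at least two elements. Then
$k\ser{X}$ has left and right global dimension $2$. The same holds for its
subring of algebraic series and, in the situation of
Example~\ref{ex:stable}(2), for its subring of convergent series.
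\end{theorem}

\begin{proof}
These rings are stable by Example~\ref{ex:stable}, so Theorem~\ref{thm:upper}
gives the upper bound. They all contain $z$. By Proposition~\ref{prop:lower},
they have a right ideal that is not projective, so their right global dimension
is at least $2$. Reversal of words is an anti-automorphism of each of them,
which gives the same value on the left.
\end{proof}

\begin{corollary}
Let $F$ be a free pro-$p$ group of finite rank at least $2$. As an abstract
ring, the completed group algebra $\mathbb F_p[[F]]$ has global dimension $2$.
\end{corollary}

\noindent
Indeed, this algebra is isomorphic to $\mathbb F_p\ser{X}$, where $|X|$ is the
rank of $F$~\cite[Ch.~I, \S1.5]{Serre97}.

We turn to quivers. By a \emph{cycle} we mean an oriented cycle of positive
length without repeated vertices, regarded as a set of arrows. Two cycles are
\emph{joined} if there is a path, possibly trivial, from a vertex of one to a
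vertex of the other.

\begin{theorem}\label{thm:quiver}
For a finite quiver $Q$, the left and right global dimensions of $k\ser{Q}$ are
equal to
\begin{enumerate}
\item $0$, if $Q$ has no arrows;
\item $1$, if $Q$ has an arrow and no two distinct cycles are joined;
\item $2$, if two distinct cycles are joined.
\end{enumerate}
\end{theorem}

\begin{proof}
The three conditions do not change when all arrows are reversed, so it suffices
to consider right modules. Put $A=k\ser{Q}$. This ring is semisimple iff $Q$ has
no arrows. That proves~(1) and the lower bound in~(2).

\smallskip
(2) Let $S$ be the span of the trivial paths. Let $B$ be the complete path
algebra on the arrows that lie on cycles, and let $T$ be the path algebra on the
remaining arrows, both with all the vertices of $Q$. Write $B_+$ and $T_+$ for
their ideals of elements of positive order.

The algebra $T$ is finite-dimensional. The cycles of $Q$ are pairwise disjoint,
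so $B$ is a finitely generated module over $k[[t]]$, where $t$ acts as the
central element given by the sum of all paths that go once around a cycle. Thus
$B$ and $T$ are noetherian stable rings. By Lemma~\ref{lem:tail}(1), applied to
their opposite rings, they are right hereditary.

No nontrivial path of $T$ both starts and ends on a cycle. Otherwise it would
either join two distinct cycles, or its arrows would themselves lie on cycles.
Hence $B_+\otimes_ST_+\otimes_SB_+=0$. The coproduct of the $S$-rings $B$ and
$T$ is the direct sum of $S$ and all alternating tensor products of $B_+$ and
$T_+$. It is therefore equal to
\[
  T\oplus(T\otimes_SB_+\otimes_ST).
\]
This is $A$, since $T$ is finite-dimensional and every path outside $T$ is
uniquely a nontrivial path of $B$ preceded and followed by paths of $T$. By a
theorem of Bergman~\cite{Bergman74}, the coproduct of right hereditary rings
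over a common semisimple subring is right hereditary.

\smallskip
(3) Let a path lead from a cycle $C$ to a different cycle $C'$. Follow this path
and then go once around $C'$. The resulting path contains an arrow outside $C$.
Let $y$ be its final segment beginning with the first such arrow. Then $y$ leads
from a vertex $i$ of $C$ to a vertex $j$ of $C'$. Let $x$ be the path around $C$
starting at $i$, and let $w$ be the path around $C'$ starting at $j$. Write
$\ell$ for the length of $w$, and $e$ for the trivial path at $j$.

None of the paths $x^ny$ is a prefix of another. Therefore
$(a_n)_n\mapsto\sum_nx^ny\,a_n$ is an isomorphism from $P=(eA)^{\N}$ onto a
right ideal of $A$. By Theorem~\ref{thm:upper}, it remains to show that $P$ is
not projective.

Let $P_c\subseteq P$ consist of the sequences all of whose entries have order at
least $c$. Let $\varepsilon_n\in P$ have the entry $e$ at position $n$ and $0$
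elsewhere. Since there are only finitely many paths $u$ of length $c$, we have
$P_c=\sum_uPu$. So every linear map $P\to A$ sends $P_c$ to series of order at
least $c$. Consequently, a linear map that vanishes on all the $\varepsilon_n$
also vanishes on the submodule $P'$ of sequences whose orders tend to infinity.

Suppose that $P$ has a dual basis. Only countably many of its linear maps are
nonzero on some $\varepsilon_n$. Hence $P'$ is contained in the union of a chain
$N_1\subseteq N_2\subseteq\cdots$ of finitely generated submodules of $P$. We
recursively choose $n_1<n_2<\cdots$ and $t_1,t_2,\dots\in\{0,1\}$ such that
\[
  \sum_{b=1}^{c}t_b\,\varepsilon_{n_b}w^b\notin N_c+P_{c\ell+1}
  \qquad\text{for all } c\ge1 .
\]
This is possible for the following reason. The image of $N_c$ in
$P/P_{c\ell+1}$ is finite-dimensional, whereas the elements $\varepsilon_nw^c$,
for $n\in\N$, are linearly independent there. So we can choose $n_c$, larger
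than the previous indices, with $\varepsilon_{n_c}w^c\notin N_c+P_{c\ell+1}$.
Then at least one of the two values of $t_c$ has the required property.

The sequence $\sum_{b\ge1}t_b\,\varepsilon_{n_b}w^b$ lies in $P'$. It agrees
with its $c$-th partial sum modulo $P_{c\ell+1}$, so it lies in no $N_c$. This
is a contradiction.
\end{proof}

\section{Comparison with the Cardinality Bound}\label{sec:compare}

The theorem of Jensen and Osofsky~\cite{Jensen66,Osofsky68} states that if every
right ideal of a ring is generated by at most $\aleph_n$ elements, then the
right global dimension exceeds the weak global dimension by at most $n+1$.
Stable rings have weak global dimension at most $1$. So for countable ones, such
as the algebraic series in finitely many variables over $\mathbb Q$, that
theorem already gives the bound $2$.

It cannot do so for $A=k\ser{X}$ with $2\le|X|<\infty$. The proof of
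Theorem~\ref{thm:quiver} exhibits a right ideal $P\cong A^{\N}$. The quotient
$P/PJ\cong k^{\N}$ has dimension $|k|^{\aleph_0}$, so $P$ needs that many
generators. Our proof does not count generators of ideals. It needs countability
only for the filters $\F(s)$, and Proposition~\ref{prop:filter} provides this
regardless of the size of $k$ and $X$.

Two examples show that some hypotheses of this kind are necessary.
\begin{enumerate}
\item It is not enough that the ring is local and its finitely generated ideals
are free. Commutative valuation domains have both properties, and their global
dimension can be arbitrarily large~\cite{Osofsky67}.
\item The quiver must have finitely many vertices. For countably infinitely many
vertices and no arrows, the ring of all formal sums of paths is $k^{\N}$, whose
global dimension depends on the size of the continuum~\cite{Osofsky70}.
\end{enumerate}

\section{Conclusions and Future Work}\label{sec:conclusions}

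The ring of power series in at least two noncommuting variables has global
dimension $2$ over every field, and so does its subring of algebraic series.
More generally, over every ring with derivatives, the flat right modules are
filtered by countably generated flat modules and have projective dimension at
most $1$.

Our argument requires the coefficients to form a semisimple ring. We do not know
the global dimension of $\mathbb Z_p\ser{X}$ or of $k\ser{X}[[t]]$. Already for
one variable, these rings have uncountably many pairwise coprime elements, so
Proposition~\ref{prop:filter} fails for them. It would also be interesting to
know whether the abstract global dimension of $\mathbb F_p[[G]]$ is finite for
every finitely presented pro-$p$ group $G$ of finite cohomological dimension.

\end{document}
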